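\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ln}{\operatorname{Ln}}

\begin{document}

\title{A short proof of the tropical Descartes' rule of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 26C10, Secondary 30C15}
\keywords{Descartes' rule of signs, tropical roots, Rolle's theorem, complex zero decreasing sequences}

\begin{abstract}
Forsg{\aa}rd, Novikov and Shapiro proved that, for suitable positive weights $\la_0,\dots,\la_d$, a real polynomial of degree $d$ has no more non-zero real roots than its weighted tropicalization has essential tropical roots. They also found the recession cone of the set of such weights, taken in logarithmic coordinates. We give a short proof of their theorem, based on Rolle's theorem and one estimate of the largest term. A finer estimate in the same argument shows that the weights $\la_k=e^{-k^2}$ work in every degree, as they conjectured. We close with an application to complex zero decreasing sequences.
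\end{abstract}

\maketitle

\section{Introduction}

Descartes' rule of signs bounds the number of positive roots of a real polynomial by the number of sign changes among all of its coefficients. Forsg{\aa}rd, Novikov and Shapiro \cite{FNS} discovered that it is enough to count sign changes among the coefficients lying on a suitably weighted Newton polygon. Below we show that their result follows directly from the classical proof of Descartes' rule.

\medskip
We first recall the notions of \cite{FNS}. Let $P(x)=\sum_{k=0}^d a_kx^k$ be a real polynomial of degree $d\ge1$, and let $\la=\{\la_k\}_{k=0}^d\in\bR_+^{d+1}$, where $\bR_+=(0,\infty)$. The \emph{$\la$-tropicalization} of $P$ is the function
\[
tr^\la_P(\xi)=\max_{0\le k\le d}\,(k\xi+\ln|a_k|+\ln\la_k),\qquad \xi\in\bR,
\]
where $\ln 0=-\infty$. An index $k$ is \emph{tropical} if the $k$-th term attains this maximum for some $\xi$. We write $S_\la(P)$ for the set of tropical indices.

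Geometrically, tropical indices mark those of the points $(k,\ln(\la_k|a_k|))$, $a_k\neq0$, which lie on the upper boundary of the convex hull of all these points; see \cite[Remark 2]{FNS}. A point misses this boundary exactly when it is strictly below a chord. Thus $j\notin S_\la(P)$ if and only if either $a_j=0$, or there are indices $u<j<v$ with
\begin{equation}\label{eq:chord}
\la_j|a_j|<(\la_u|a_u|)^{1-\tau}(\la_v|a_v|)^{\tau},\qquad \tau=\frac{j-u}{v-u}.
\end{equation}

Let $V_\la(P)$ be the number of sign changes in the sequence $\{a_k\}_{k\in S_\la(P)}$. In the terminology of \cite{FNS}, $V_\la(P(x))$ and $V_\la(P(-x))$ are the numbers of \emph{positive} and of \emph{negative essential tropical roots} of $tr_P^\la$. The total number of essential tropical roots is
\[
N_\la(P)=V_\la(P(x))+V_\la(P(-x)).
\]
We denote by $Z(P)$ the number of positive roots of $P$. Roots are counted with multiplicity, although our proof of Theorem~\ref{th:main} applies equally to distinct roots.

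\begin{defi}
A sequence $\la\in\bR_+^{d+1}$ is a \emph{degree $d$ real-to-tropical root preserver} if
\begin{equation}\label{eq:preserver}
Z(P(x))+Z(P(-x))\le N_\la(P)
\end{equation}
for all real $P$ of degree $d$. The set of these sequences is denoted by $\Lambda_d$. Requiring \eqref{eq:preserver} only for $P$ with positive coefficients defines the set $\Lambda_d^+\supseteq\Lambda_d$ of \emph{positive} preservers.
\end{defi}

Let $\Ln$ be the coordinatewise logarithm. By the \emph{recession cone} of $X\subseteq\bR^{d+1}$ we mean the largest cone $C\ni0$ with $X+C\subseteq X$. The following is the main result of \cite{FNS}. (It is Theorem 9 there; we use the numbering of the arXiv version.)

\begin{tm}\label{th:main}
Each of the sets $\Lambda_d$ and $\Lambda_d^+$ is nonempty, closed in $\bR_+^{d+1}$, and full-dimensional. The recession cones of\/ $\Ln(\Lambda_d)$ and $\Ln(\Lambda_d^+)$ both equal the cone of concave sequences of length $d+1$.
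\end{tm}

The substance of Theorem~\ref{th:main} is that $\Lambda_d\neq\emptyset$, and \cite{FNS} contains two proofs of this fact. The first covers the projective space of polynomials by neighborhoods, using an induction at polynomials with $a_0=0$, and concludes by compactness. The second gives explicit weights. It groups the tropical roots into clusters, applies Rolle's theorem separately near each cluster, and controls how differentiation moves the Newton polygon. We know of no other proof.

The operators $P\mapsto x^{r+1}(x^{-r}P)'$ used in that second proof are our tool as well. They come from Laguerre's proof of Descartes' rule, see \cite[Part V, Ch.~1]{PS}. The new point is that a single product of such operators, one for each tropical sign change, produces a polynomial that is positive on the \emph{whole} half-line. Neither compactness nor localization is then needed. The complete proof of Theorem~\ref{th:main} is in \S\ref{sec:main}.

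\medskip
Estimating the same polynomial more carefully, we obtain a criterion that does not depend on the degree.

\begin{tm}\label{th:seven}
If $\la\in\bR_+^{d+1}$ satisfies $\la_k^2\ge7\la_{k-1}\la_{k+1}$ for $1\le k\le d-1$, then $Z(P)\le V_\la(P)$ for every real polynomial $P$ of degree $d$.
\end{tm}

In \cite[Theorem 10]{FNS} the same conclusion is reached with a constant of size $\exp(\Theta(d^2\ln d))$ in place of $7$. Other conditions on quotients of consecutive coefficients that limit the number of real roots can be found in \cite{KV,KSV}.

For $\la_k=e^{-k^2}$ we have $\la_k^2/(\la_{k-1}\la_{k+1})=e^2>7$. Applying Theorem~\ref{th:seven} to $P(x)$ and $P(-x)$ therefore settles \cite[Conjecture 12]{FNS}, which was verified there for $d\le4$.

\begin{cor}\label{cor:conj}
Let $\la_k=e^{-k^2}$. A non-zero real polynomial $P$ of any degree has at most as many positive {\rm(}negative{\rm)} roots as $tr^\la_P$ has positive {\rm(}negative{\rm)} essential tropical roots.
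\end{cor}

Theorem~\ref{th:seven} is proved in \S\ref{sec:seven} and applied in \S\ref{sec:appl}. The proof of Theorem~\ref{th:main} does not use these two sections.

\section{An introductory lemma and Theorem~\ref{th:main}}\label{sec:main}

Given $P$ and $\la$, put $S=S_\la(P)$ and
\begin{equation}\label{eq:Q}
p(t)=\pm\prod_{(u,v)}(2t-u-v),\qquad Q(x)=\sum_{k=0}^d p(k)a_kx^k.
\end{equation}
The product runs over the pairs $u<v$ of consecutive elements of $S$ with $a_ua_v<0$, so $\deg p=V_\la(P)$. Along $S$, the sequences $p(k)$ and $a_k$ change sign at the same places. We choose the sign in \eqref{eq:Q} so that
\begin{equation}\label{eq:pos}
p(k)a_k>0\qquad\text{for all }k\in S.
\end{equation}

\begin{lm}\label{lm:rolle}
If $Q>0$ on $\bR_+$, then $Z(P)\le V_\la(P)$.
\end{lm}

\begin{proof}
For real $r$ we have $\sum(k-r)a_kx^k=x^{r+1}(x^{-r}P)'$. By Rolle's theorem, this operation lowers the number of positive roots by at most one. Up to a constant factor, $Q$ is obtained from $P$ by $V_\la(P)$ such operations.
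\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Nonemptiness.} Take $\la_k=q^{-k^2}$ with $q=(2d)^{d+1}$, and let $P$ be any real polynomial of degree $d$. Fix $x>0$ and put $M=\max_k|a_k|x^k>0$. If $j\notin S$, then either $a_j=0$ or, by \eqref{eq:chord},
\[
|a_j|x^j<q^{-(j-u)(v-j)}\,(|a_u|x^u)^{1-\tau}(|a_v|x^v)^{\tau}\le M/q .
\]
In particular, the maximum $M$ is attained at an index in $S$. For $k\in S$ the value $p(k)$ is a non-zero integer, so by \eqref{eq:pos} the terms of $Q(x)$ indexed by $S$ add up to at least $M$. There are at most $d$ other terms, and $|p|\le(2d)^d$ on $[0,d]$. Hence
\[
Q(x)\ge M-d\,(2d)^d\,M/q=M/2>0 .
\]
Lemma~\ref{lm:rolle} gives $Z(P)\le V_\la(P)$. Adding the same inequality for $P(-x)$, we get $\la\in\Lambda_d\subseteq\Lambda_d^+$.

\medskip
From now on, $\Lambda$ stands for either $\Lambda_d$ or $\Lambda_d^+$. Deleting terms of a sequence creates no sign changes, so
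\begin{equation}\label{eq:mono}
S_\la(P)\subseteq S_\mu(P)\quad\Longrightarrow\quad N_\la(P)\le N_\mu(P).
\end{equation}

\emph{Closedness.} Suppose that $\la\notin\Lambda$, because \eqref{eq:preserver} fails for some $P$. The inequalities \eqref{eq:chord} are strict and finite in number, so $S_\mu(P)\subseteq S_\la(P)$ for all $\mu$ near $\la$. By \eqref{eq:mono}, the same $P$ shows that $\mu\notin\Lambda$.

\medskip
\emph{Concave directions and full dimension.} Let $\la\in\Lambda$, let $\{c_k\}$ be concave, and put $\mu_k=\la_ke^{c_k}$. Since $c_j\ge(1-\tau)c_u+\tau c_v$, inequality \eqref{eq:chord} for $\mu$ implies the same inequality for $\la$. Thus $S_\la(P)\subseteq S_\mu(P)$ for every $P$, and $\mu\in\Lambda$ by \eqref{eq:mono}. So the recession cone of $\Ln(\Lambda)$ contains all concave sequences. These form a cone with nonempty interior, and $\Lambda\neq\emptyset$; hence $\Lambda$ is full-dimensional.

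\medskip
\emph{Other directions.} Suppose that $2c_j<c_{j-1}+c_{j+1}$ for some $j$. Take $\la\in\Lambda$, $\mu_k=\la_ke^{sc_k}$, and $P=(x+1)(x+2)\cdots(x+d)$. For large $s>0$, inequality \eqref{eq:chord} holds for $\mu$ with $u=j-1$ and $v=j+1$, so $S_\mu(P)$ has at most $d$ elements. The coefficients of $P$ are positive, whence $N_\mu(P)=V_\mu(P(-x))\le d-1$. But $P$ has $d$ distinct negative roots. Therefore $\mu\notin\Lambda$, and $\{c_k\}$ is not in the recession cone.
\end{proof}

\section{Theorem~\ref{th:seven}}\label{sec:seven}

The bound $|p|\le(2d)^d$ used above can be replaced by a local one. The roots of $p$ are at least $1$ apart, and this bounds the quotients $p(j)^2/(p(j-1)p(j+1))$ away from the roots independently of $d$.

\begin{lm}\label{lm:prod}
If $y>1$ and $y_l\ge y+l$ for $l=0,\dots,n$, then
\[
\prod_{l=0}^n\frac{y_l^2}{y_l^2-1}\le\frac{y}{y-1}.
\]
\end{lm}

\begin{proof}
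Each factor decreases in $y_l$. For $y_l=y+l$ the product telescopes to $\frac{y}{y-1}\cdot\frac{y+n}{y+n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seven}]
Keep the notation \eqref{eq:Q}, fix $x>0$, and put $b_k=|p(k)a_k|x^k$. By \eqref{eq:pos} and Lemma~\ref{lm:rolle}, it suffices to show that
\begin{equation}\label{eq:goal}
\sum_{j\notin S}b_j<\sum_{k\in S}b_k .
\end{equation}
Call $(u,v)$ a \emph{gap} if $u<v$ are consecutive elements of $S$ and $v-u\ge2$. The lowest and the highest non-zero terms of $P$ have tropical indices, so each $j\notin S$ with $a_j\ne0$ lies inside a gap. If there are no gaps, \eqref{eq:goal} is clear.

For $k\in S$, set $\gamma_k=3$ if $S$ contains $k-1$ or $k+1$, and $\gamma_k=2$ otherwise. We claim that for every gap
\begin{equation}\label{eq:gap}
\sum_{u<j<v}b_j<\frac{\gamma_ub_u+\gamma_vb_v}{4}.
\end{equation}
An index $k\in S$ is an endpoint of at most two gaps, and of at most one if $\gamma_k=3$. So \eqref{eq:goal} follows by summing \eqref{eq:gap} over all gaps. We now fix a gap $(u,v)$ and prove \eqref{eq:gap} in three steps.

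\medskip
\emph{Step 1: a majorant.} Let $h_u,\dots,h_v$ be the positive geometric progression with $h_u=\la_u|a_u|x^u$ and $h_v=\la_v|a_v|x^v$. Since $u$ and $v$ are consecutive tropical indices, the upper boundary of the convex hull is a segment over $[u,v]$. Thus $\la_j|a_j|x^j\le h_j$ for $u\le j\le v$.

If $2t-u-v$ is one of the factors in \eqref{eq:Q}, let $g$ be obtained from $p$ by replacing this factor with the constant $v-u$. Otherwise let $g=p$. In both cases $g$ has no roots in $[u,v]$, and $|p|\le|g|$ there, with equality at $u$ and $v$. Hence the numbers
\[
w_j=|g(j)|\,h_j/\la_j>0,\qquad u\le j\le v,
\]
satisfy $b_j\le w_j$, $b_u=w_u$ and $b_v=w_v$.

\medskip
\emph{Step 2: a three-term inequality.} For $u<j<v$ we have
\[
\frac{w_j^2}{w_{j-1}w_{j+1}}=\frac{\la_{j-1}\la_{j+1}}{\la_j^2}\prod_{g(r)=0}\frac{(j-r)^2}{(j-r)^2-1}.
\]
The roots $r$ are midpoints of consecutive elements of $S$, so they are at least $1$ apart. Those to the left of the gap satisfy $r\le u-\frac12$, and even $r\le u-1$ if $\gamma_u=2$. Apply Lemma~\ref{lm:prod} to their distances from $j$.
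\begin{itemize}
\item If $j-1>u$, we may take $y=\frac52$, and these roots contribute at most $\frac53$.
\item If $j-1=u$, we may take $y=\frac32$ when $\gamma_u=3$, and $y=2$ when $\gamma_u=2$. Either way they contribute at most $\gamma_u$.
\end{itemize}
The roots to the right of the gap are treated symmetrically. Setting $\gamma_i=\frac53$ for $u<i<v$ and using the hypothesis on $\la$, we obtain
\begin{equation}\label{eq:three}
7w_j^2\le(\gamma_{j-1}w_{j-1})(\gamma_{j+1}w_{j+1}),\qquad u<j<v.
\end{equation}

\medskip
\emph{Step 3: summation.} Put $z_u=\gamma_uw_u/4$, $z_v=\gamma_vw_v/4$, and $z_j=w_j$ for $u<j<v$. Let $\nu_j\in\{0,1,2\}$ be the number of neighbors $j\pm1$ lying strictly between $u$ and $v$. Then \eqref{eq:three} becomes
\[
7z_j^2\le4^{2-\nu_j}\left(\tfrac53\right)^{\nu_j}z_{j-1}z_{j+1}.
\]
For $\nu=0,1,2$, the number $(1+\nu)^2\,4^{2-\nu}(5/3)^\nu$ equals $16$, $80/3$, $25$ respectively. All three values are less than $28=7\cdot4$, so
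\[
(1+\nu_j)z_j<2\sqrt{z_{j-1}z_{j+1}}\le z_{j-1}+z_{j+1}.
\]
Sum these inequalities over $u<j<v$. The right-hand sides add up to $z_u+z_v+\sum_{u<j<v}\nu_jz_j$. Therefore $\sum_{u<j<v}z_j<z_u+z_v$, which gives \eqref{eq:gap}.
\end{proof}

\begin{rem}
We do not claim that $7$ is optimal, but Theorem~\ref{th:seven} fails with any constant $K<2$. We may assume $K>1$. Take $\la_k=K^{-k^2/2}$ and $\frac12<\theta<\frac1K$. Let $P$ have degree $3n$, with $a_k=1$ if $3\mid k$ and $a_k=-\theta$ otherwise. By \eqref{eq:chord}, only multiples of $3$ are tropical indices, so $V_\la(P)=0$. Yet $P(0)=1$, while $P(1)=n+1-2n\theta<0$ for large $n$.
\end{rem}

\section{Application to complex zero decreasing sequences}\label{sec:appl}

Put $T_\la[P]=\sum\la_ka_kx^k$. A sequence $\{\la_k\}_{k=0}^\infty$ is a \emph{complex zero decreasing sequence} (CZDS) if $T_\la[P]$ never has more non-real roots than the real polynomial $P$; see \cite{CC}. In \cite[\S5]{FNS} it is shown that the conjecture proved above would make $\{e^{-k^\alpha}\}$ a CZDS for $\alpha\ge3$. Combining the dominant-term argument given there with Theorem~\ref{th:seven}, we get an unconditional statement.

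\begin{cor}
Every positive sequence with $\la_k^2\ge35\la_{k-1}\la_{k+1}$ for all $k\ge1$ is a CZDS. In particular, $\{e^{-k^\alpha}\}_{k=0}^\infty$ is a CZDS for all $\alpha\ge5/2$.
\end{cor}

\begin{proof}
The sequence $\mu_k=5^{k^2/2}\la_k$ satisfies the hypothesis of Theorem~\ref{th:seven}. For $k\in S_\mu(P)$, choose $y>0$ such that $\mu_k|a_k|y^k=\max_i\mu_i|a_i|y^i$, and put $x_k=5^ky$. Then
\[
\la_i|a_i|x_k^i\le5^{-(i-k)^2/2}\,\la_k|a_k|x_k^k\qquad\text{for all }i.
\]
Since $n^2\ge3n-2$ for integers $n$, we have $2\sum_{n\ge1}5^{-n^2/2}\le10/(5\sqrt5-1)<1$. So the $k$-th term of $T_\la[P]$ outweighs all the others together at $x_k$. It follows that $T_\la[P](x_k)$ has the sign of $a_k$, and that $x_k$ increases with $k$. Consequently
\[
Z(T_\la[P])\ge V_\mu(P)\ge Z(P).
\]
The same holds for $P(-x)$, and $T_\la$ changes neither the degree nor the order of vanishing at $0$. This proves the first claim.

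For $\alpha\ge5/2$, the second difference $(k+1)^\alpha-2k^\alpha+(k-1)^\alpha$ increases with $k\ge1$. It is therefore at least $2^\alpha-2>3.6>\ln35$, and the second claim follows.
\end{proof}

\end{document}
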